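\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{model}[theorem]{Model}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dKS}{\mathrm{d}_{KS}}

\title[Gaussian fluctuations from a zero-free disk]{Gaussian fluctuations from a zero-free disk: a short proof of the quantitative Marcinkiewicz theorem}
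\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The quantitative Marcinkiewicz theorem of Dinh, Ghosh, Tran and Tran bounds the distance between a random variable and a Gaussian when the characteristic function has no zeros in a bounded disk. We give a short proof of this theorem, with an explicit constant. A single application of Cauchy's formula shows that the derivative of the cumulant generating function, corrected by a linear term, has non-negative imaginary part on a half-disk. The inequality $|\sin k\theta|\le k\sin\theta$ then bounds all the cumulants in terms of the variance. The resulting estimate is slightly stronger than the original one. We deduce the central limit theorems of the same authors for ferromagnetic spin systems and for $\alpha$-determinantal processes. For spin systems the rate improves from $\log|\Lambda|\cdot|\Lambda|^{-1/2}$ to $|\Lambda|^{-1/2}$.
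\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Gaussian fluctuations from zero-free regions}

Many observables in statistical mechanics cannot be split into nearly independent pieces, and yet their Laplace transforms are known not to vanish near the origin. The use of this information to prove central limit theorems goes back at least to Iagolnitzer and Souillard \cite{IS}. It was developed by Lebowitz, Pittel, Ruelle and Speer \cite{LPRS}, and brought to a sharp form for integer-valued variables by Michelen and Sahasrabudhe \cite{MS}. Dinh, Ghosh, Tran and Tran \cite{DGTT} obtained a version for real-valued variables, in which all the hypotheses concern one bounded disk. This quantitative Marcinkiewicz theorem underlies all the limit theorems of their paper.

The purpose of this article is to give a short proof of that theorem, at full strength. The theorem is stated in Section \ref{s:statement} and proved in Section \ref{s:proof}; these two sections can be read independently of the rest. Beyond basic complex analysis, the proof uses only two textbook facts: the Borel--Carath\'eodory inequality and Esseen's smoothing inequality.

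We also derive the two applications given in \cite{DGTT}, which we describe first. Throughout, $\Phi$ is the distribution function of $N(0,1)$, $F_X$ is that of $X$, and $\log^+:=\max(\log,0)$. For a random variable $X$ with standard deviation $\sigma>0$ we write
\[
\bar X:=X-\E[X],\qquad \hat X:=\bar X/\sigma,\qquad \dKS(\hat X,N(0,1)):=\sup_{x\in\R}|F_{\hat X}(x)-\Phi(x)|.
\]

\subsection{Ferromagnetic spin systems}

Let $\Lambda\subset\Z^d$ be a cube, and let $\partial\Lambda$ be the set of sites outside $\Lambda$ having a neighbour in $\Lambda$. Fix $\beta>0$, a probability measure $\mu_0$ on $\R^N$, and boundary values $v_y\in\R^N$ for $y\in\partial\Lambda$. The spins $s_x\in\R^N$, $x\in\Lambda$, have joint law proportional to $e^{-\beta H(s)}\prod_{x\in\Lambda}d\mu_0(s_x)$, where
\[
H(s):=-\sum_{(x,y)}\sum_{i=1}^N J^i_{xy}s_x^is_y^i-\sum_{x\in\Lambda}\langle h_x,s_x\rangle .
\]
The first sum runs over the edges that meet $\Lambda$, and $s_y:=v_y$ on $\partial\Lambda$. The choice $v\equiv0$ is the free boundary condition. For $\delta\ge0$, set
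\[
\Omega_\delta:=\Big\{z\in\C^N:\ \Re z_1-\sum_{j=2}^N|z_j|\ge\delta\Big\}.
\]

\begin{model}\label{m:spin}
The measure $\mu_0$ has compact support and is not the point mass at $0$. The couplings and the fields are real and bounded uniformly in $\Lambda$, and $h_x\in\Omega_\delta$ for a fixed $\delta>0$. One of the following holds, the condition on $J$ being imposed on every edge.
\begin{itemize}
\item[(a)] $N=1$, $\mu_0$ is even, $\int e^{us}d\mu_0(s)\ne0$ for $\Re u>0$, and $J_{xy}\ge0$.
\item[(b)] $N=2$, $\mu_0$ is uniform on $\mathbb S^1$, and $J^1_{xy}\ge|J^2_{xy}|$ (XY model).
\item[(c)] $N=3$, $\mu_0$ is uniform on $\mathbb S^2$, and $J^1_{xy}\ge\max(|J^2_{xy}|,|J^3_{xy}|)$ (Heisenberg model).
\item[(d)] $N\ge2$, $\mu_0$ is rotationally invariant, $\int e^{us^1}d\mu_0(s)\neq0$ for $\Re u\ne0$, and $J^1_{xy}\ge\sum_{i\ge2}|J^i_{xy}|$.
\end{itemize}
\end{model}

\begin{theorem}[CLT for the total spin]\label{t:spin}
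In Model \ref{m:spin}, assume that $v_y\in\Omega_0$ for all $y\in\partial\Lambda$. For a unit vector $a\in\R^N$, let $S_a:=\sum_{x\in\Lambda}\langle s_x,a\rangle$. Then
\[
\dKS(\hat S_a,N(0,1))\le C|\Lambda|^{-1/2},
\]
where $C$ does not depend on $\Lambda$, $a$ or $v$.
\end{theorem}

This contains Theorems 1.3 and 1.4 of \cite{DGTT}, whose bounds have an additional factor $\log|\Lambda|$. For the Ising model, Kolmogorov--Smirnov bounds were obtained earlier from cumulant estimates by F\'eray, M\'eliot and Nikeghbali \cite{FMN}.

\subsection{\texorpdfstring{$\alpha$}{alpha}-determinantal processes}

For an $n\times n$ matrix $A$, put $\Det_\alpha[A]:=\sum_{\tau\in S_n}\alpha^{n-\nu(\tau)}\prod_iA_{i\tau(i)}$, where $\nu(\tau)$ counts the cycles of $\tau$. A point process $\mathcal X$ on $\R^d$ is $\alpha$-determinantal, with kernel $K$ and background measure $\mu$, if its factorial moment measures have densities $\Det_\alpha[(K(x_i,x_j))_{i,j\le n}]$ with respect to $\mu^{\otimes n}$; see \cite{ST}.

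\begin{model}\label{m:det}
The Hermitian kernel $K$ defines a bounded, positive semi-definite, locally trace class operator on $L^2(\mu)$. As usual, its diagonal is chosen so that $\int_BK(x,x)d\mu(x)=\Tr(\mathbf 1_BK\mathbf 1_B)$ for bounded Borel sets $B$. Either $\alpha=2/m$, or $\alpha=-1/m$ and $\|K\|_{\rm op}\le m$, for some $m\in\N_+$. The expected number of points in a compact set $B$ is at most $C_0\Vol(B)$, for a constant $C_0$.
\end{model}

\begin{theorem}[CLT for linear statistics]\label{t:det}
In Model \ref{m:det}, let $\varphi:\R^d\to\R$ be bounded, measurable and compactly supported. Let $T_L:=\sum_{x\in\mathcal X}\varphi(x/L)$ and $\sigma_L^2:=\Var[T_L]$. There is a constant $C$ such that, whenever $L\ge2$ and $\sigma_L>0$,
\[
\dKS(\hat T_L,N(0,1))\le C\,\frac{1+\log^+(L^d/\sigma_L^2)}{\sigma_L}.
\]
\end{theorem}

Since the left side is at most $1$, it is $O(\sigma_L^{-1}\log L)$ in all cases, which is Theorem 1.5 of \cite{DGTT}. When $\sigma_L^2\gtrsim L^d$ the logarithm disappears. Lower bounds on $\sigma_L$ for specific kernels are a separate question, treated in \cite[Theorem 1.6]{DGTT}, and we do not revisit it.

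\section{The main tool: a quantitative Marcinkiewicz theorem}\label{s:statement}

Let $X$ be a real-valued random variable with standard deviation $\sigma$ and characteristic function $\Psi_X(u):=\E[e^{iuX}]$. For $r>0$, consider the hypothesis
\begin{equation}\label{e:hyp}
\E[e^{r|X|}]<\infty\qquad\text{and}\qquad\Psi_X(u)\neq0\ \text{ for all }u\in\C\text{ with }|u|\le r.
\end{equation}
When it holds, we write
\[
M:=\log\max_{|u|=r}|\Psi_X(u)|\ \ge 0 .
\]
The next two statements are Theorem 2.2 and Corollary 2.3 of \cite{DGTT}, with the universal constants made explicit.

\begin{theorem}[Dinh--Ghosh--Tran--Tran]\label{t:main}
Under \eqref{e:hyp}, we have
\[
\sup_{x\in\R}|F_{\bar X}(x)-\Phi(x)|\le2|\sigma-1|+\frac{800\,(1+\log^+M)}{r}.
\]
\end{theorem}

\begin{corollary}\label{c:CLT}
Under \eqref{e:hyp}, if $\sigma>0$, we have
\[
\dKS(\hat X,N(0,1))\le\frac{400\,(1+\log^+M)}{\sigma r}.
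\]
In particular, a sequence of random variables satisfies the CLT if the right side tends to $0$ along it.
\end{corollary}

Both will follow from a refinement in which $M$ is measured against $\sigma^2r^2$. Denote by $\kappa_n$ the $n$-th cumulant of $X$.

\begin{theorem}\label{t:refined}
Assume \eqref{e:hyp} and $\sigma>0$, and define
\[
Q:=\frac{M}{\sigma^2r^2},\qquad \rho:=\frac{r}{4\,(3+\log^+Q)}.
\]
Then
\begin{itemize}
\item[(i)] $|\kappa_n|\le2\,n!\,\sigma^2\rho^{2-n}$ for every $n\ge3$;
\item[(ii)] $\dKS(\hat X,N(0,1))\le 33/(\sigma\rho)$.
\end{itemize}
\end{theorem}

Let us compare with the Berry--Esseen theorem. For a sum of $n$ independent copies of a bounded non-constant variable, $r$ can be kept fixed, and $Q$ then does not depend on $n$. So (ii) gives the classical rate $n^{-1/2}$. On the other hand, the factor $\log^+Q$ cannot be replaced by $o(\log Q)$. Indeed, a Poisson variable of mean $1$ satisfies \eqref{e:hyp} for every $r$, with $\log Q\sim r$ as $r\to\infty$, and it is not Gaussian.

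We now discuss earlier proofs. All of them, and ours, exploit the ridge property $|\E[e^{(x+iy)X}]|\le\E[e^{xX}]$. Michelen and Sahasrabudhe \cite[Lemma 4.1]{MS} showed that in a zero-free region it forces $\log|\E[e^{(x+iy)X}]|$ to be almost decreasing in $y>0$. The proof in \cite[Appendix B]{DGTT} follows their plan. It obtains this monotonicity from three Dirichlet problems and a conformal map. It then controls the high cumulants by a chain of Harnack inequalities, and the low ones by a Newton polygon argument.

The closest work to ours is that of Eremenko and Fryntov \cite{EF}, who found a much shorter argument under global hypotheses: $\Psi_X$ is entire, satisfies a growth condition, and has no zeros in an infinite strip. They prove exact monotonicity by reflection and the Phragm\'en--Lindel\"of principle. They then regard the $y$-derivative as a harmonic function of constant sign, and bound it in terms of the variance using the Poisson kernel of a square. Their theorem does not cover \eqref{e:hyp}.

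We take from \cite{MS} the idea of approximate monotonicity, and from \cite{EF} the idea of applying positivity to the derivative. Our contribution is to carry out each step by one explicit formula, which needs only a disk. Monotonicity comes from a contour integral (Lemma \ref{l:key}). The bound on all the cumulants at once comes from the classical inequality of Dieudonn\'e and Rogosinski for typically real functions \cite{Di,Ro} (Lemma \ref{l:rog}). The passage from (i) to (ii) is standard, see \cite{SS,MS,EF}, and is included for completeness.

\section{Proofs of Theorem \ref{t:main}, Corollary \ref{c:CLT} and Theorem \ref{t:refined}}\label{s:proof}

We begin with Theorem \ref{t:refined}. Its statement is invariant under $(X,r)\mapsto(cX,r/c)$ for $c>0$, so in proving it we may assume that $r=4$. By \eqref{e:hyp}, the function
\[
f(z):=\log\E[e^{zX}]=\sum_{n\ge1}\frac{\kappa_n}{n!}z^n
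\]
is holomorphic for $|z|<4$. Its coefficients are real, and $\kappa_2=\sigma^2$. The inequality $|\E[e^{(x+iy)X}]|\le\E[e^{xX}]$ reads
\begin{equation}\label{e:ridge}
\Re f(x+iy)\le f(x).
\end{equation}
We have $f(0)=0$, and $\Re f\le M$ by the maximum principle. The Borel--Carath\'eodory inequality \cite[\S5.5]{Ti} therefore gives $|f(z)|\le2M|z|/(4-|z|)$, and in particular
\begin{equation}\label{e:BC}
|f(z)|\le2M\qquad\text{for }|z|\le2.
\end{equation}

\begin{lemma}\label{l:key}
For $z=x+iy$ with $|z|\le1/2$ and $y>0$, we have
\[
\Im f'(z)\ge-\frac{16}{\pi}\,My\,e^{-\pi/(2y)}.
\]
\end{lemma}

\begin{proof}
Put $\lambda:=\pi/(2y)$ and $k(w):=\lambda^2/\sinh^2(\lambda w)$. The only pole of $k$ in the rectangle $\mathcal R:=[-1,1]\times[-y,y]$ is $0$, where $k(w)=w^{-2}+O(1)$. Since $z+\mathcal R$ lies in the disk of centre $0$ and radius $2$, Cauchy's formula gives
\[
f'(z)=\frac1{2\pi i}\oint_{\partial\mathcal R}f(z+w)\,k(w)\,dw.
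\]
On the horizontal sides, $k(t\pm iy)=-\lambda^2/\cosh^2(\lambda t)$. Together these sides contribute
\[
\frac{i}{2\pi}\int_{-1}^1\big[f(x+t)-f(x+t+2iy)\big]\frac{\lambda^2}{\cosh^2(\lambda t)}\,dt,
\]
whose imaginary part is non-negative by \eqref{e:ridge}.

On the vertical sides, $|\sinh(\lambda w)|\ge\sinh\lambda=2\sinh(\lambda/2)\cosh(\lambda/2)\ge\frac\lambda2e^{\lambda/2}$, so that $|k|\le4e^{-\lambda}$. These sides have total length $4y$. By \eqref{e:BC}, their contribution has modulus at most $\frac1{2\pi}\cdot4y\cdot2M\cdot4e^{-\lambda}$. The lemma follows.
\end{proof}

\begin{lemma}[Dieudonn\'e, Rogosinski]\label{l:rog}
Let $g(z)=\sum_{k\ge1}b_kz^k$ have real coefficients and radius of convergence greater than $\rho$. If $\Im g(\rho e^{i\theta})\ge0$ for $0<\theta<\pi$, then $|b_k|\rho^k\le k\,b_1\rho$ for all $k\geq 1$.
\end{lemma}

\begin{proof}
We have $\Im g(\rho e^{i\theta})=\sum_kb_k\rho^k\sin k\theta$. Since $|\sin k\theta|\le k\,\sin\theta$ on $[0,\pi]$,
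\[
|b_k|\rho^k=\Big|\frac2\pi\int_0^\pi\Im g(\rho e^{i\theta})\sin k\theta\,d\theta\Big|\le\frac{2k}\pi\int_0^\pi\Im g(\rho e^{i\theta})\sin\theta\,d\theta=k\,b_1\rho.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:refined}]
(i) As $r=4$, we have $M=16\,Q\sigma^2$ and $1/\rho=3+\log^+Q$. In particular $\rho\le1/3$. For $0<y\le\rho$,
\[
\frac{16}\pi Me^{-\pi/(2y)}\le\frac{256}{\pi}\,Q\sigma^2\cdot\frac{e^{-3\pi/2}}{\max(1,Q)}\le\sigma^2,
\]
because $256/\pi<100<e^{3\pi/2}$. By Lemma \ref{l:key}, the function
\[
g(z):=f'(z)-\kappa_1+\sigma^2z=2\sigma^2z+\sum_{n\ge3}\frac{\kappa_n}{(n-1)!}z^{n-1}
\]
has non-negative imaginary part on the upper half of the circle $|z|=\rho$. Lemma \ref{l:rog} gives
\[
|\kappa_n|\le2\,(n-1)\,(n-1)!\,\sigma^2\rho^{2-n},
\]
which implies (i).

\smallskip\noindent
(ii) Let $\Delta:=\sigma\rho$ and $T:=\Delta/9$. For real $t$ with $|t|\le T$, part (i) gives $\Psi_{\hat X}(t)=e^{-t^2/2+R(t)}$ with
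\[
|R(t)|\le2\sum_{n\ge3}|t|^n\Delta^{2-n}\le\frac{9|t|^3}{4\Delta}\le\frac{t^2}4 .
\]
As $|e^R-1|\le|R|e^{|R|}$, we obtain $|\Psi_{\hat X}(t)-e^{-t^2/2}|\le\frac9{4\Delta}|t|^3e^{-t^2/4}$. Esseen's inequality \cite[XVI.3, Lemma 2]{Fe} states that
\[
\dKS(\hat X,N(0,1))\le\frac1\pi\int_{-T}^T\frac{|\Psi_{\hat X}(t)-e^{-t^2/2}|}{|t|}\,dt+\frac{24}{\pi\sqrt{2\pi}\,T}.
\]
Since $\int_\R t^2e^{-t^2/4}dt=4\sqrt\pi$, the right side is at most
\[
\Big(\frac9{\sqrt\pi}+\frac{216}{\pi\sqrt{2\pi}}\Big)\frac1\Delta<\frac{33}\Delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:CLT}]
If $\sigma r<1$, the claimed bound exceeds $1$. Otherwise $Q\le M$, and Theorem \ref{t:refined}(ii) bounds the distance by $132\,(3+\log^+M)/(\sigma r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We may assume $|\sigma-1|<1/2$, since the left side is at most $1$. From $F_{\bar X}(\sigma x)=F_{\hat X}(x)$ we get
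\[
\sup_x|F_{\bar X}(x)-\Phi(x)|\le\dKS(\hat X,N(0,1))+\sup_x|\Phi(\sigma x)-\Phi(x)|.
\]
The first term is at most $800(1+\log^+M)/r$ by Corollary \ref{c:CLT}. The second is at most $2|\sigma-1|$, because $|\partial_s\Phi(sx)|=s^{-1}|sx|\,\Phi'(sx)\le2$ for $s\ge1/2$.
\end{proof}

\begin{remark}
Part (i) of Theorem \ref{t:refined} also yields concentration. It gives $\log\E[e^{t\bar X}]\le\sigma^2t^2$ for real $|t|\le\rho/5$. Markov's inequality with $|t|=\min(u/(2\sigma^2),\rho/5)$ then shows that
\[
\P(|\bar X|\ge u)\le2\exp\Big(-\min\Big(\frac{u^2}{4\sigma^2},\frac{\rho u}{10}\Big)\Big)\qquad\text{for all }u>0 .
\]
\end{remark}

\section{CLTs for ferromagnetic spin systems}

The verifications in this section and the next follow the approach of \cite{DGTT}. The improved rates come from using $Q$ in place of $M$.

\subsection{The Lee--Yang theorem}

For $h\in(\C^N)^\Lambda$, let $\mathcal Z(h):=\int e^{-\beta H(s)}\prod_xd\mu_0(s_x)$ be the partition function with free boundary condition. We use the following theorem. Case (a) is due to Newman \cite{New}, and (b), (d) are in Lieb and Sokal \cite{LS}. All four cases are stated in this form in \cite[Theorems 1 and 4, Proposition 6]{FR}.

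\begin{theorem}[Lee--Yang theorem]\label{t:LY}
In each of the cases {\rm(a)--(d)} of Model \ref{m:spin}, we have $\mathcal Z(h)\ne0$ provided that $\Re h_x^1>\sum_{j\ge2}|h_x^j|$ for all $x\in\Lambda$.
\end{theorem}

\subsection{Proof of Theorem \ref{t:spin}}

Let $\mu_0$ be supported in the ball of centre $0$ and radius $R$. We may assume that $\Lambda$ has at least $3$ sites along each side, since smaller cubes are covered by taking $C\ge2^{d/2}$.

\smallskip\noindent
\emph{The zero-free disk.} The boundary condition amounts to replacing $h_x$ by $\tilde h_x$, where $\tilde h_x^i:=h_x^i+\sum_{y\in\partial\Lambda,\,y\sim x}J_{xy}^iv_y^i$. Since $J^1_{xy}\ge|J^i_{xy}|$ for all $i$ and $v_y\in\Omega_0$, we still have $\tilde h_x\in\Omega_\delta$. Moreover,
\[
\E[e^{zS_a}]=\frac{\mathcal Z\big((\tilde h_x+za/\beta)_{x\in\Lambda}\big)}{\mathcal Z(\tilde h)}.
\]
For $|z|\le r:=\beta\delta/(2\sqrt N)$, the fields in the numerator belong to $\Omega_{\delta/2}$. By Theorem \ref{t:LY}, the variable $S_a$ satisfies \eqref{e:hyp}. As $|S_a|\le R|\Lambda|$, we have $M\le rR|\Lambda|$.

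\smallskip\noindent
\emph{The variance.} At least $3^{-d}|\Lambda|$ sites of $\Lambda$ have no neighbour in $\partial\Lambda$. Split them by the parity of the sum of their coordinates, and let $I$ be the larger class. No two sites of $I$ are adjacent, so the spins in $I$ are independent given the other spins. The conditional law of each is proportional to $e^{\langle\gamma,s\rangle}d\mu_0(s)$, where $|\gamma|$ is bounded by a constant $\Gamma$ independent of $\Lambda$ and $v$. This law dominates $e^{-2\Gamma R}\mu_0$.

By symmetry, $\langle s,a\rangle$ has variance $c_0:=N^{-1}\int|s|^2d\mu_0>0$ under $\mu_0$. Using $\Var[Y]=\min_m\E[(Y-m)^2]$, we see that $\langle s_x,a\rangle$ has conditional variance at least $e^{-2\Gamma R}c_0$ for each $x\in I$. The law of total variance gives
\[
\sigma^2:=\Var[S_a]\ge e^{-2\Gamma R}c_0|I|\ge c|\Lambda|
\]
for a constant $c>0$.

Thus $Q\le R/(cr)$, so $\rho$ is bounded below by a positive constant. Theorem \ref{t:refined}(ii) completes the proof. \qed

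\begin{remark}
When $Q$ is bounded, as it is here, \eqref{e:BC} and Cauchy's estimates already bound the cumulants well enough for this conclusion. Lemmas \ref{l:key} and \ref{l:rog} are needed when the variance is much smaller than $M$, as can happen for determinantal processes.
\end{remark}

\section{CLTs for linear statistics of \texorpdfstring{$\alpha$}{alpha}-determinantal processes}

\subsection{The Fredholm expansion}

We use the following identity of Shirai and Takahashi \cite[Theorem 2.4]{ST}, whose right side is $\Det[I-\alpha J]^{-1/\alpha}$.

\begin{theorem}\label{t:ST}
Let $J$ be a trace class integral operator on $L^2(\mu)$ with $\|\alpha J\|_{\rm op}<1$. Then
\[
\sum_{n\ge0}\frac1{n!}\int\Det_\alpha\big[(J(x_i,x_j))_{i,j\le n}\big]\,d\mu^{\otimes n}=\exp\Big(\sum_{k\ge1}\frac{\alpha^{k-1}}k\Tr J^k\Big).
\]
\end{theorem}

\subsection{Proof of Theorem \ref{t:det}}

Let $\varphi_L:=\varphi(\cdot/L)$, let $B$ be its support, and let $K_B:=\mathbf 1_BK\mathbf 1_B$. This operator is positive semi-definite, and its trace is the expected number of points in $B$. So $\Tr K_B=O(L^d)$. Choose $r>0$, independent of $L$, so that $\varepsilon:=e^{r\|\varphi\|_\infty}-1$ satisfies $|\alpha|\,\varepsilon\,\|K\|_{\rm op}\le1/2$.

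Let $g$ be a complex-valued measurable function that vanishes outside $B$ and satisfies $|g|\le\varepsilon$. Put $J(x,y):=g(x)K_B(x,y)$. Then $\|\alpha J\|_{\rm op}\le1/2$, and the trace norm of $J$ is at most $\varepsilon\Tr K_B$. Expanding the product and using Theorem \ref{t:ST}, we find
\[
\E\Big[\prod_{x\in\mathcal X}(1+g(x))\Big]=\sum_{n\ge0}\frac1{n!}\int\prod_{i\le n}g(x_i)\,\Det_\alpha\big[(K(x_i,x_j))_{i,j\le n}\big]\,d\mu^{\otimes n}=e^{w(g)},
\]
where
\[
w(g):=\sum_{k\ge1}\frac{\alpha^{k-1}}k\Tr J^k,\qquad|w(g)|\le\sum_{k\ge1}2^{1-k}\varepsilon\Tr K_B=O(L^d).
\]
The first equality holds for $g\ge0$ by monotone convergence. It then holds in general by dominated convergence, on comparing $g$ with $|g|$.

Taking $g=e^{r|\varphi_L|}-1$ shows that $\E[e^{r|T_L|}]<\infty$. Taking $g=e^{z\varphi_L}-1$ with $|z|\le r$ shows that $\E[e^{zT_L}]\ne0$ and that $M=O(L^d)$. Hence $Q=O(L^d/\sigma_L^2)$, and Theorem \ref{t:refined}(ii) gives the result. \qed

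\appendix
\section{Relation to classical Marcinkiewicz theory}

Marcinkiewicz \cite{Mar} proved that the exponential of a polynomial of degree greater than $2$ is never a characteristic function. Linnik conjectured a version for zero-free entire functions of much faster growth. This was proved by Ostrovskii and sharpened by Zimogljad \cite{Zim}; see \cite{VOU} for a survey and a short proof. As in \cite{DGTT} and \cite{EF}, the classical statement is recovered by letting the zero-free region grow. Here we write $M(r)$ for $M$.

\begin{corollary}
Suppose that \eqref{e:hyp} holds for every $r>0$, and that $\liminf_{r\to\infty}r^{-1}\log^+M(r)=0$. Then $X$ is Gaussian or constant.
\end{corollary}

\begin{proof}
If $\sigma>0$, then $Q\le M(r)$ for $r\ge1/\sigma$, so $\rho\to\infty$ along a sequence of radii. By Theorem \ref{t:refined}(ii), $\hat X$ has law $N(0,1)$.
\end{proof}

The theorem of Michelen and Sahasrabudhe on Pemantle's conjecture \cite[Theorem 1.2]{MS} is also a special case. Let $X$ take values in $\{0,\ldots,n\}$ with $\sigma>0$, and suppose that the roots of $\E[z^X]$ are at distance at least $\delta\in(0,1)$ from $1$. Then \eqref{e:hyp} holds with $r=\delta/2$ and $M\le n$. Corollary \ref{c:CLT} gives
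\[
\dKS(\hat X,N(0,1))\le\frac{800\,(1+\log n)}{\delta\sigma}.
\]

\providecommand{\texorpdfstring}[2]{#1}
\end{document}
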